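\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\rmay}{R^{\mathsf{May}}}
\newcommand{\rvir}{R^{\mathsf{vir}}}
\newcommand{\rhomay}{\rho^{\mathsf{May}}}
\newcommand{\rhosat}{\rho_{\mathrm{sat}}}
\newcommand{\rhc}{r_{\mathrm{hc}}}

\title{A short proof of the low-temperature asymptotics\\
of the Mayer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider classical particles with a stable, finite-range pair potential that has an
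attractive tail. Jansen proved that the $k$-th Mayer coefficient is positive at low
temperature and equals $\exp(-\beta(E_k+o(1)))$, where $E_k$ is the $k$-particle ground
state energy. We prove this by a short induction on $k$, under the same hypotheses and
without estimating any Mayer graph. We also give elementary proofs of her theorems on the
density and on the radii of convergence of the Mayer and virial series. For the virial
radius, the new argument removes a non-degeneracy hypothesis.
\end{abstract}

\section{Introduction}

At low temperature the Mayer coefficients behave more simply than their graph expansion
suggests. The coefficient $b_k(\beta)$ is a sum of integrals of both signs, one for each
connected graph on $k$ vertices. A single graph can collect the energy of the attractive
bonds without paying for the repulsive ones, so it can be exponentially larger than the
Boltzmann factor $\exp(-\beta E_k)$ of the ground state. Nevertheless,
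Jansen~\cite{jansen} proved that for potentials with an attractive tail
\begin{equation}\label{eq:intro}
  b_k(\beta)=\exp\bigl(-\beta(E_k+o(1))\bigr),\qquad \beta\to\infty .
\end{equation}
This is what one expects if the gas is an ideal mixture of physical
clusters~\cite[Chapter 5]{hill}, and it is the theorem on which her analysis of the Mayer
and virial series rests.

The proof in~\cite[Sect.~4]{jansen} finds the necessary cancellations among the graphs. It
writes the difference between a cluster partition function and $b_k$ as a sum over
disconnected graphs, groups these according to their attractive edges, and resums the
repulsive edges inside each attractive component. The later tree-graph inequality of
Procacci and Yuhjtman~\cite{py}, streamlined by Ueltschi~\cite{ueltschi}, exploits related
cancellations. It bounds $|b_k|$ from above, but gives neither the sign nor a lower bound.
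We are not aware of a second proof of Eq.~\eqref{eq:intro} in the literature.

Our observation is that no cancellations are needed if the integrand of $b_k$, the Ursell
function $\varphi$, is expressed through Boltzmann factors, as Ursell originally
did~\cite{ursell}. For three particles with pair energies $v_{ij}$,
\begin{equation*}
  \varphi=e^{-\beta(v_{12}+v_{13}+v_{23})}
   -e^{-\beta v_{12}}-e^{-\beta v_{13}}-e^{-\beta v_{23}}+2 .
\end{equation*}
Every term but the first describes a cluster broken into non-interacting pieces. Because of
the attractive tail, such a cluster has energy at least $E_3+\eps$ for a fixed $\eps>0$, so
these terms are negligible one by one. The same holds for every $k$. Both ingredients are
known: the relation between Ursell functions and Boltzmann factors is
classical~\cite[Sect.~4.4]{ruelle}, and the energy gap is from~\cite{jkm} and is also used
in~\cite{jansen}. Our contribution is to combine them directly.

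The main result is Theorem~\ref{thm:main}, and Sect.~\ref{sec:main} contains its entire
proof. Sects.~\ref{sec:uniform}--\ref{sec:radii} deduce the four other theorems
of~\cite[Sect.~3]{jansen}, which concern the density and the radii of convergence. The
chief simplification there is in the upper bound on the virial radius. Jansen locates a
critical point of the density with an implicit function theorem in a Banach space; we only
count the zeros of the density, with Rouch\'e's theorem. From statistical mechanics we use
nothing beyond the textbook facts recalled in Sect.~\ref{sec:setting}.

\section{Setting}\label{sec:setting}

Let $v:[0,\infty)\to\R\cup\{\infty\}$ be a pair potential that vanishes on $[\ell,\infty)$.
For $\vect{x}=(x_1,\ldots,x_k)\in(\R^d)^k$ put $v_{ij}:=v(|x_i-x_j|)$ and
\begin{equation*}
  U(\vect{x}):=\sum_{i<j}v_{ij},\qquad E_k:=\inf_{\vect{x}\in(\R^d)^k}U(\vect{x}),\qquad
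  e_\infty:=\inf_{k\in\N}\frac{E_k}{k}=\lim_{k\to\infty}\frac{E_k}{k}.
\end{equation*}
Thus $E_1=0$, and the last equality holds by subadditivity. We assume \emph{stability},
that is, $e_\infty>-\infty$.

For a non-empty set $J\subset\{1,\ldots,k\}$, the \emph{Ursell function} of
$\vect{x}_J=(x_j)_{j\in J}$ is
\begin{equation*}
  \varphi(\vect{x}_J):=\sum_{\gamma}\ \prod_{\{i,j\}\in\gamma}\bigl(e^{-\beta v_{ij}}-1\bigr),
\end{equation*}
where $\gamma$ runs over the connected graphs with vertex set $J$. It equals $1$ if
$|J|=1$. The \emph{Mayer coefficients} are $b_1:=1$ and
\begin{equation}\label{eq:bk}
  b_k(\beta):=\frac1{k!}\int_{(\R^d)^{k-1}}\varphi(0,x_2,\ldots,x_k)\,\dd x_2\cdots\dd x_k .
\end{equation}
An edge longer than $\ell$ has weight zero. Hence, whatever $\beta$ is, the integrand
vanishes unless $|x_i|\le k\ell$ for all $i$.

This is all that Theorem~\ref{thm:main} requires. For its consequences we recall some
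standard thermodynamics~\cite[Chapters 3 and 4]{ruelle}. The partition function of a cube
$\Lambda$,
\begin{equation*}
  \Xi_\Lambda(z):=1+\sum_{N\ge1}\frac{z^N}{N!}\int_{\Lambda^N}e^{-\beta U(\vect{x})}\,\dd\vect{x},
\end{equation*}
is an entire function of $z$. Near the origin,
$|\Lambda|^{-1}\log\Xi_\Lambda(z)=\sum_{k\ge1}b_{k,\Lambda}z^k$, and $b_{k,\Lambda}\to b_k$
as $|\Lambda|\to\infty$. The radius of convergence $\rmay_\Lambda(\beta)$ of this series is
the distance from $0$ to the nearest zero of $\Xi_\Lambda$. The pressure $p$ is the Legendre
transform of the canonical free energy per unit volume $f$, which is convex in $\rho$:
\begin{equation*}
  p(\beta,\mu)=\lim_{|\Lambda|\to\infty}\frac{\log\Xi_\Lambda(e^{\beta\mu})}{\beta|\Lambda|}
  =\sup_{\rho>0}\bigl(\rho\mu-f(\beta,\rho)\bigr).
\end{equation*}
The density $\rho(\beta,\mu)$ is a maximizer; it equals $\partial_\mu p$ where this
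derivative exists. The Mayer and virial expansions read
\begin{align}
  \beta p(\beta,\mu)&=\sum_{k\ge1}b_k(\beta)z^k,\qquad z=e^{\beta\mu},\label{eq:mayer}\\
  \beta f(\beta,\rho)&=\rho(\log\rho-1)-\sum_{n\ge2}d_n(\beta)\rho^n.\label{eq:virial}
\end{align}
Let $0<z<\rmay(\beta)$ and $0<\rho<\rvir(\beta)$ be the largest intervals on which the
respective identity holds with a convergent series. Let $(0,\rhosat(\beta))$ be the largest
interval on which $f(\beta,\cdot)$ is analytic, and set
$\rhomay(\beta):=\sup\{\rho(\beta,\mu)\mid e^{\beta\mu}<\rmay(\beta)\}$. At every
temperature $\rhomay\le\rhosat$. This general fact is stated without proof
in~\cite{jansen}; we include a proof in Appendix~\ref{app}.

\section{Results}\label{sec:results}

The following hypotheses, which are Assumption~1 of~\cite{jansen}, are in force from now on.

\begin{assumption}\label{ass}
The potential $v$ is stable and has the following properties.
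\begin{itemize}
  \item For some $\rhc\ge0$, it is infinite on $[0,\rhc)$ and finite on $(\rhc,\infty)$.
  Its restriction to $[\rhc,\infty)$ is a continuous map into $\R\cup\{\infty\}$.
  \item For some $0<\delta<\ell$, it is negative on $(\ell-\delta,\ell)$ and zero on
  $[\ell,\infty)$.
\end{itemize}
\end{assumption}

\begin{theorem}[Mayer coefficients; {\cite[Theorem 3.1]{jansen}}]\label{thm:main}
For every $k\in\N$, we have $b_k(\beta)>0$ for all sufficiently large $\beta$, and
\begin{equation*}
  \lim_{\beta\to\infty}\beta^{-1}\log b_k(\beta)=-E_k .
\end{equation*}
\end{theorem}

The $k$-th term of the Mayer series is therefore roughly $\exp(-\beta(E_k-k\mu))$. The
competition between the terms is described by
\begin{equation*}
  \nu(\mu):=\inf_{k\in\N}(E_k-k\mu),\qquad \nu^*:=\nu(e_\infty),\qquad
  \mu_1:=\inf_{k\ge2}\frac{E_k}{k-1}\le e_\infty .
\end{equation*}
The next two theorems describe the gas below $\mu=e_\infty$ and the rise of the density
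near that value.

\begin{theorem}[Gas phase; {\cite[Theorem 3.6]{jansen}}]\label{thm:gas}
For every $\mu<e_\infty$,
\begin{equation*}
  \lim_{\beta\to\infty}\beta^{-1}\log\rho(\beta,\mu)=-\nu(\mu)<-\nu^*<0 .
\end{equation*}
If $k$ is the only minimizer of $E_k-k\mu$, then
$\beta p(\beta,\mu)=(1+o(1))\,\rho(\beta,\mu)/k$.
\end{theorem}

\begin{theorem}[Density near $e_\infty$; {\cite[Theorem 3.2]{jansen}}]\label{thm:density}
Put $\tau:=\beta^{-1}\log\beta$.
\begin{enumerate}
  \item Let $C_0,\rho_0>0$ be such that $f(\beta,\rho)\le\rho(e_\infty+C_0\tau)$ for all
  large $\beta$ and all $\rho<\rho_0$, and let $C>C_0$. Then, for all large $\beta$ and all
  $\mu\ge e_\infty+C\tau$,
  \begin{equation*}
    \rho(\beta,\mu)\ge\frac{C-C_0}{C+C_0}\,\rho_0 .
  \end{equation*}
  \item Let $C>0$ and $n\in\N$. Then $\rho(\beta,\mu)\le\beta^{-n}$ for all large $\beta$
  and all $\mu\le e_\infty-C\tau$.
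\end{enumerate}
\end{theorem}

In~\cite{jansen}, part~2 is stated for $C>1$. The constants in part~1 are there assumed to
satisfy $|f(\beta,\rho)-\rho\inf_k(E_k+\beta^{-1}\log\rho)/k|\le C_0\rho\tau$, an estimate
that~\cite{jkm} provides under additional conditions on $v$. It implies our hypothesis,
because the infimum is at most $e_\infty$.

The last two theorems concern the radii of convergence.

\begin{theorem}[Mayer radius; {\cite[Theorem 3.5]{jansen}}]\label{thm:mayer}
We have
\begin{equation*}
  \lim_{\beta\to\infty}\liminf_{|\Lambda|\to\infty}\beta^{-1}\log\rmay_\Lambda(\beta)
  =\lim_{\beta\to\infty}\limsup_{|\Lambda|\to\infty}\beta^{-1}\log\rmay_\Lambda(\beta)
  =e_\infty .
\end{equation*}
\end{theorem}

\begin{theorem}[Virial radius; {\cite[Theorem 3.8]{jansen}}]\label{thm:virial}
We have
\begin{gather}
  \liminf_{\beta\to\infty}\beta^{-1}\log\rhosat(\beta)\ge
  \liminf_{\beta\to\infty}\beta^{-1}\log\rhomay(\beta)\ge-\nu^*,\label{eq:va}\\
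  \liminf_{\beta\to\infty}\beta^{-1}\log\rvir(\beta)\ge\mu_1.\label{eq:vb}
\end{gather}
If $\mu_1<e_\infty$, then
\begin{equation}\label{eq:vc}
  \lim_{\beta\to\infty}\beta^{-1}\log\rvir(\beta)=\mu_1<-\nu^*,
\end{equation}
and in particular $\rvir(\beta)/\rhomay(\beta)\to0$.
\end{theorem}

Jansen proves Eq.~\eqref{eq:vc} when $E_k/(k-1)$ has a unique minimizer, and expects this
condition to be superfluous. Theorem~\ref{thm:virial} confirms that it is. Her assumptions
on ground state geometry, H\"older continuity and integrability of $v$ are not used in our
proofs either. We do not address her Conjectures~3.4 and~3.9, which include upper bounds on
the infinite-volume radius $\rmay$, and on $\rvir$ when $\mu_1=e_\infty$.

\section{Mayer coefficients and ground state energies}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\in(\ell-\delta,\ell)$ and put $\eps:=-v(r)>0$. Note that $v\le0$ on $[r,\infty)$.

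\smallskip
\emph{1. Breaking a cluster costs energy.} Take configurations $\vect{x}$ and $\vect{y}$ of
$m$ and $n$ particles. Translate them so that a point of $\vect{x}$ with largest first
coordinate is at $0$, and a point of $\vect{y}$ with smallest first coordinate is at
$(r,0,\ldots,0)$. Then all distances $|x_i-y_j|$ are at least $r$ and one of them equals
$r$, so $U(\vect{x},\vect{y})\le U(\vect{x})+U(\vect{y})-\eps$. Taking infima gives
\begin{equation}\label{eq:gap}
  E_m+E_n\ge E_{m+n}+\eps\qquad(m,n\ge1).
\end{equation}

\emph{2. The Ursell function is close to the Boltzmann factor.} We claim that there are
constants $a_k$ such that for all $\beta>0$ and $\vect{x}\in(\R^d)^k$,
\begin{equation}\label{eq:key}
  \bigl|\varphi(\vect{x})-e^{-\beta U(\vect{x})}\bigr|\le a_k\,e^{-\beta(E_k+\eps)} .
\end{equation}
For $k=1$ take $a_1=0$. For $k\ge2$, expand
$e^{-\beta U}=\prod_{i<j}\bigl(1+(e^{-\beta v_{ij}}-1)\bigr)$ as a sum over all graphs.
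Sorting them by the vertex set $J$ of the component that contains $1$ gives the classical
identity
\begin{equation*}
  e^{-\beta U(\vect{x})}=\varphi(\vect{x})
  +\sum_{1\in J\subsetneq\{1,\ldots,k\}}\varphi(\vect{x}_J)\,e^{-\beta U(\vect{x}_{J^c})}.
\end{equation*}
If $|J|=j<k$, then $|\varphi(\vect{x}_J)|\le(1+a_j)e^{-\beta E_j}$ by induction. The term
indexed by $J$ thus has modulus at most
\begin{equation*}
  (1+a_j)\,e^{-\beta(E_j+E_{k-j})}\le(1+a_j)\,e^{-\beta(E_k+\eps)},
\end{equation*}
by Eq.~\eqref{eq:gap}. Summing over $J$ proves the claim.

\smallskip
\emph{3. Integration.} Let $k\ge2$ and $0<\eta<\eps$. Choose a configuration with $x_1=0$
and $U<E_k+\eta$. If $\rhc>0$, a slight dilation preserves this inequality and makes all
distances larger than $\rhc$. In either case $U$ is continuous at the chosen configuration,
so $U(0,\cdot)<E_k+\eta$ on some ball $D\subset(\R^d)^{k-1}$. Let $D'\supset D$ be a ball,
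independent of $\beta$, outside which the integrand of Eq.~\eqref{eq:bk} vanishes.
Integrating Eq.~\eqref{eq:key} over $D'$ yields
\begin{equation*}
  |D|\,e^{-\beta(E_k+\eta)}-a_k|D'|\,e^{-\beta(E_k+\eps)}
  \le k!\,b_k(\beta)\le(1+a_k)|D'|\,e^{-\beta E_k}.
\end{equation*}
Since $\eta<\eps$, the first term on the left dominates the second as $\beta\to\infty$. So
$b_k(\beta)$ is eventually positive, and all limit points of $\beta^{-1}\log b_k(\beta)$
lie in $[-E_k-\eta,-E_k]$. Now let $\eta\searrow0$.
\end{proof}

\begin{remark}
Call a configuration connected if its pairs at distance at most $\ell$ form a connected
graph. Integrating Eq.~\eqref{eq:key} over the connected configurations shows that $b_k$
differs from the partition function of a physical $k$-cluster by
$O(e^{-\beta(E_k+\eps)})$. This recovers the comparison made in~\cite[Sect.~4]{jansen}.
\end{remark}

\section{The tail of the Mayer series}\label{sec:uniform}

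To pass from single coefficients to the whole series we need bounds that are uniform in
$k$. In~\cite{jansen} they are quoted from~\cite{pu} and~\cite{penrose}; see~\cite{py} for
better constants. Crude constants suffice here, and for finite range they follow from two
short and well-known arguments. The first is Dobrushin's induction for polymer
models~\cite{dobrushin}, see also~\cite{bfp}.

\begin{lemma}[A zero-free disk]\label{lem:zerofree}
There is $c=c(d,\ell)>0$ such that $\rmay_\Lambda(\beta)>R:=c\,e^{\beta e_\infty}$ for all
$\beta$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $|z|\le R$. Cut $\Lambda$ into cells $\Lambda\cap\ell(n+[0,1)^d)$, $n\in\Z^d$, and call
two cells adjacent if their labels are at distance $1$ in the maximum norm. Particles
interact only if their cells are equal or adjacent. For a set $A$ of cells, let $\Xi(A)$ be
the partition function of their union, and let $w(A)$ be the contribution of the
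configurations that occupy every cell of $A$. Stability gives $|w(A)|\le t^{|A|}$ with
$t:=\exp(c\ell^d)-1$. Choose $c$ so that $9^d\,2^{3^d}t=1/3$.

Since $\Xi(\emptyset)=1$, it suffices to show that
$|\Xi(A)|\ge\frac12|\Xi(A\setminus\{q\})|$ for all $q\in A$. We use induction on $|A|$.
Either $q$ is empty, or it lies in a connected component $X$ of occupied cells. Therefore
\begin{equation*}
  \Xi(A)=\Xi(A\setminus\{q\})
  +\sum_{\substack{q\in X\subset A\\ X\text{ connected}}}w(X)\,\Xi(A\setminus\overline X),
\end{equation*}
where $\overline X$ consists of $X$ and all adjacent cells. As $|\overline X|\le3^d|X|$,
the induction hypothesis gives
$|\Xi(A\setminus\overline X)|\le2^{3^d|X|}|\Xi(A\setminus\{q\})|$. There are at most
$9^{dm}$ sets $X$ of size $m$, because each is the range of a walk of $2(m-1)$ steps
starting at $q$. So the sum has modulus at most
$\sum_{m\ge1}3^{-m}|\Xi(A\setminus\{q\})|=\frac12|\Xi(A\setminus\{q\})|$.
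\end{proof}

The second is Carath\'eodory's coefficient estimate. It gives a bound of
Penrose~\cite{penrose} up to a constant factor.

\begin{lemma}[Coefficient bound]\label{lem:coeff}
If $0<s<\rmay_\Lambda(\beta)$, then $|b_{k,\Lambda}|\,s^k\le2s\,e^{-\beta e_\infty}$ for
all $k\ge1$.
\end{lemma}

\begin{proof}
By stability, $h(\theta):=se^{-\beta e_\infty}-|\Lambda|^{-1}\log|\Xi_\Lambda(se^{i\theta})|$
is non-negative. Its $k$-th Fourier coefficient $-\frac12b_{k,\Lambda}s^k$ is therefore
bounded in modulus by its mean $se^{-\beta e_\infty}$.
\end{proof}

Taking $s=R$ gives $|b_{k,\Lambda}|\le2cR^{-k}$, hence also $|b_k|\le2cR^{-k}$. By dominated
convergence, Eq.~\eqref{eq:mayer} holds for $0<z<R$. Thus $\rmay(\beta)\ge R$, and for these
activities $\rho(\beta,\mu)=\varrho(z)$, where
\begin{equation*}
  \varrho(z):=\sum_{k\ge1}k\,b_k(\beta)z^k
\end{equation*}
is analytic in $|z|<R$. Moreover, for fixed $K$ and uniformly in $z=e^{\beta\mu}\le R/2$,
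\begin{equation}\label{eq:tail}
  \sum_{k>K}k\,|b_k|\,z^k=O\bigl((z/R)^K\bigr)=O\bigl(e^{-\beta K(e_\infty-\mu)}\bigr).
\end{equation}

\section{Estimates for the density}\label{sec:density}

Eq.~\eqref{eq:gap} gives $2E_k\ge E_{2k}+\eps\ge2ke_\infty+\eps$ for all $k$. Together with
$E_1=0$, this shows that
\begin{equation}\label{eq:nustar}
  0<\eps/2\le\nu^*\le-e_\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
We have $E_k-k\mu\ge\nu^*+k(e_\infty-\mu)$. So $\nu(\mu)>\nu^*$, and the set $M(\mu)$ of
minimizers of $E_k-k\mu$ is finite and non-empty. Let $z=e^{\beta\mu}$ and $k\in M(\mu)$.
By Theorem~\ref{thm:main}, $b_kz^k=\exp(-\beta(\nu(\mu)+o(1)))$, and each term $b_jz^j$
with $j\notin M(\mu)$ is exponentially smaller. So is the tail~\eqref{eq:tail}, if we choose
$K$ with $K(e_\infty-\mu)>\nu(\mu)$. Hence
\begin{equation}\label{eq:dominant}
  \sum_{j\notin M(\mu)}j\,|b_j|\,z^j=o(b_kz^k).
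\end{equation}
Both assertions follow, since $\rho=\sum_jjb_jz^j$, $\beta p=\sum_jb_jz^j$, and the terms
with $j\in M(\mu)$ are eventually positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
1. Stability and comparison with the ideal gas give
$f(\beta,\rho)\ge\rho e_\infty+\beta^{-1}\rho(\log\rho-1)\ge\rho e_\infty-\beta^{-1}$. We
use this at the maximizer $\rho=\rho(\beta,\mu)$, and the assumed upper bound at densities
tending to $\rho_0$:
\begin{equation*}
  \rho\,(\mu-e_\infty)+\beta^{-1}\ge p(\beta,\mu)\ge\rho_0(\mu-e_\infty-C_0\tau).
\end{equation*}
Division by $\mu-e_\infty\ge C\tau$ yields $\rho\ge\rho_0(C-C_0)/C-1/(C\log\beta)$. For
large $\beta$ this exceeds $\rho_0(C-C_0)/(C+C_0)$.

2. Fix $K>n/C$. For $\mu\le e_\infty-C\tau$ we have $z/R\le\beta^{-C}/c$, so for large
$\beta$ the tail~\eqref{eq:tail} is $O(\beta^{-CK})=o(\beta^{-n})$. By
Theorem~\ref{thm:main}, each of the first $K$ terms of $\varrho(z)$ is at most
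$kb_ke^{\beta ke_\infty}\le\exp(-\beta(\nu^*+o(1)))$, which is also $o(\beta^{-n})$.
\end{proof}

\section{Asymptotics of the radii of convergence}\label{sec:radii}

\begin{proof}[Proof of Theorem~\ref{thm:mayer}]
Lemma~\ref{lem:zerofree} gives the lower bound. For fixed $k\ge2$, Lemma~\ref{lem:coeff}
and Theorem~\ref{thm:main} give, as $\beta\to\infty$,
\begin{equation*}
  \limsup_{|\Lambda|\to\infty}\beta^{-1}\log\rmay_\Lambda(\beta)
  \le\frac{\log\bigl(2e^{-\beta e_\infty}/b_k(\beta)\bigr)}{\beta(k-1)}
  =\frac{E_k-e_\infty}{k-1}+o(1).
\end{equation*}
The last fraction tends to $e_\infty$ as $k\to\infty$.
\end{proof}

We prove the three parts of Theorem~\ref{thm:virial} in turn.

\begin{proof}[Proof of Eq.~\eqref{eq:va}]
Fix $\mu<e_\infty$. For large $\beta$ we have $e^{\beta\mu}<R$, so
$\rhosat\ge\rhomay\ge\rho(\beta,\mu)$. By Theorem~\ref{thm:gas},
$\liminf\beta^{-1}\log\rhomay\ge k\mu-E_k$ for every $k$. Let $\mu\nearrow e_\infty$, and
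then take the supremum over $k$.
\end{proof}

Both bounds on $\rvir$ come from one estimate. Suppose that $\mu<e_\infty$ and
$M(\mu)=\{k\}$, and put $s:=e^{\beta\mu}$. For large $\beta$ we have $s<R$ and, by
Eq.~\eqref{eq:dominant},
\begin{equation}\label{eq:rouche}
  \bigl|\varrho(z)-kb_kz^k\bigr|\le\tfrac12kb_ks^k\qquad(z\in\mathbb{C},\ |z|\le s).
\end{equation}
The definition of $\mu_1$ shows that $M(\mu)=\{1\}$ for $\mu<\mu_1$, that $1\notin M(\mu)$
for $\mu_1<\mu<e_\infty$, and that $\nu(\mu_1)=-\mu_1$. When $k=1$ we can invert $\varrho$,
following Lebowitz and Penrose~\cite{lp}; see~\cite{procacci} for an explicit bound obtained
in this way. When $k\ge2$, a second zero of $\varrho$ prevents the inversion.

\begin{proof}[Proof of Eq.~\eqref{eq:vb}]
Let $\mu<\mu_1$ and let $\beta$ be large, so that $|\varrho(z)-z|\le s/2$ for $|z|\le s$.
If $|\rho|<s/2$, Rouch\'e's theorem shows that $\varrho(z)-\rho$ has exactly one zero
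$\zeta(\rho)$ in $|z|<s$, counted with multiplicity. Hence $\zeta$ is analytic, and
$\zeta(\rho)/\rho$ is analytic, has no zeros, and equals $1$ at the origin. For
$0<\rho<s/2$, the intermediate value theorem gives $\zeta(\rho)\in(0,s)$. So $\rho$ is the
density at activity $\zeta(\rho)$, and $f=\rho\,\beta^{-1}\log\zeta(\rho)-p$ becomes
\begin{equation*}
  \beta f(\beta,\rho)-\rho(\log\rho-1)
  =\rho+\rho\log\frac{\zeta(\rho)}{\rho}-\sum_{j\ge1}b_j\,\zeta(\rho)^j .
\end{equation*}
The right-hand side is analytic in $|\rho|<s/2$, so $\rvir(\beta)\ge e^{\beta\mu}/2$. Let
$\beta\to\infty$ and then $\mu\nearrow\mu_1$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:vc}]
Take $\mu\in(\mu_1,e_\infty)$ outside the countable set where two of the numbers $E_j-j\mu$
coincide. Then $M(\mu)=\{k\}$ with $k\ge2$. By Eq.~\eqref{eq:rouche} and Rouch\'e's theorem,
for large $\beta$ the function $\varrho$ has $k$ zeros in $|z|<s$, counted with
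multiplicity. The zero at the origin is simple, so there is another one, $z_0\ne0$.

Differentiating Eq.~\eqref{eq:virial} expresses the chemical potential through the density.
It gives
\begin{equation*}
  z=\varrho(z)\exp\Bigl(-\sum_{n\ge2}n\,d_n\,\varrho(z)^{n-1}\Bigr)
\end{equation*}
for small $z>0$. If $|\varrho|<\rvir(\beta)$ held throughout $|z|<s$, this identity would
extend analytically to the whole disk and force $z_0=0$. Therefore
\begin{equation*}
  \rvir(\beta)\le\sup_{|z|<s}|\varrho(z)|\le\tfrac32kb_ks^k
  =\exp\bigl(-\beta(\nu(\mu)+o(1))\bigr).
\end{equation*}
The function $\nu$ is concave and finite on $(-\infty,e_\infty)$, hence continuous there.
Letting $\mu\searrow\mu_1$ gives $\limsup\beta^{-1}\log\rvir(\beta)\le-\nu(\mu_1)=\mu_1$,
which matches Eq.~\eqref{eq:vb}. Finally, $\mu_1<e_\infty\le-\nu^*$ by
Eq.~\eqref{eq:nustar}.
\end{proof}

\appendix

\section{Analyticity of the free energy in the Mayer region}\label{app}

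We check the inequality $\rhomay\le\rhosat$, which enters only in Eq.~\eqref{eq:va}. Fix
$\beta$. For $e^{\beta\mu}<\rmay$ the pressure is analytic in $\mu$. If
$\partial_\mu^2p>0$ there, then $\mu\mapsto\rho(\beta,\mu)$ has an analytic inverse, and
$f=\rho\mu-p$ is analytic on $(0,\rhomay)$. In finite volume the second derivative is
$\beta\operatorname{Var}(N)/|\Lambda|$, with $N$ the particle number, and uniform convexity
passes to the limit. So it suffices to show $\operatorname{Var}(N)\ge\kappa|\Lambda|$ along
a sequence of cubes, with $\kappa>0$ locally uniform in $z=e^{\beta\mu}$. Bounds of this
type go back to Ginibre~\cite{ginibre}; we use a standard conditioning argument.

Let $\Lambda$ be tiled by cubes of side $5\ell$, and place in each tile a concentric cube
$Q$ of side $3\ell$. Condition on all particles outside the cubes $Q$, and let $n_Q$ be the
number of these particles in the tile of $Q$. The numbers $N_Q$ of particles inside the
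cubes $Q$ are then independent. By stability and $v\ge E_2$, the conditional probability
$\pi_Q$ of $N_Q=0$ satisfies
\begin{equation*}
  \pi_Q\ge\exp\bigl(-z|Q|\,e^{-\beta(e_\infty+n_QE_2)}\bigr).
\end{equation*}
A particle in the central cube of side $\ell$ does not interact with the outside of $Q$, so
$N_Q=1$ has conditional probability at least $z\ell^d\pi_Q$. The conditional variance of
$N_Q$ is therefore at least $z\ell^d\pi_Q^2$, and
$\operatorname{Var}(N)\ge z\ell^d\,\mathbb{E}\sum_Q\pi_Q^2$. By Jensen's inequality,
\begin{equation*}
  \mathbb{E}\sum_Qn_Q\le\mathbb{E}N\le\log\mathbb{E}e^N\le\log\Xi_\Lambda(ez)
  \le ez\,e^{-\beta e_\infty}|\Lambda| .
\end{equation*}
Hence, for a large $m$ independent of $\Lambda$, on average at least half of the tiles have
$n_Q\le m$. This gives the required bound.

\end{document}
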